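\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{A Short Combinatorial Proof of Szemer\'edi's Theorem\\ via One Random Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the density Hales--Jewett theorem, and with it Szemer\'edi's theorem, by placing the points of a random combinatorial line in an extremal line-free set one at a time. The proof is self-contained and uses no regularity lemma, no colouring theorem, and no infinite measure space.
\end{abstract}

\section{Introduction}

Our starting point is Polymath's proof of the density Hales--Jewett theorem \cite{polymath}, as simplified by Dodos, Kanellopoulos, and Tyros \cite{DKT}.

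\begin{theorem}[Szemer\'edi, 1975 \cite{szemeredi}]\label{sz}
Every subset of $\N$ with positive upper density contains arithmetic progressions of all finite lengths.
\end{theorem}

\begin{theorem}[Furstenberg and Katznelson, 1991 \cite{FK}]\label{dhj}
For $k\in\N$, $\delta>0$, and all sufficiently large $n$, every subset of $\{1,\ldots,k\}^n$ with at least $\delta k^n$ elements contains a combinatorial line.
\end{theorem}

Theorem \ref{sz} follows from Theorem \ref{dhj} by writing integers in base $k$. We prove both.

Szemer\'edi's own argument has been streamlined by Tao \cite{tao} and, using iterated nonstandard extensions, by Jin \cite{jin}. These versions still need van der Waerden's theorem and a weak regularity lemma. Gowers \cite{gowers} discusses two other candidates for the simplest proof. One goes through hypergraph limits \cite{ES} and needs measure theory on ultraproducts. The other goes through Theorem \ref{dhj}, and its form in \cite{DKT} is the simplest established proof that we know.

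The proofs in \cite{polymath,DKT} have two halves. The first shows that a dense line-free set correlates with an intersection of \emph{insensitive} sets. The second tiles such an intersection by subspaces, which gives a density increment. The first half has to show that a positive proportion of the lines over $k-1$ letters lie in the set. For this, \cite{polymath} develops the equal-slices measure, and \cite{DKT} invokes the Graham--Rothschild theorem.

Our contribution is to remove that half. The tiling already shows that an extremal set is nearly independent of insensitive sets. We observe that this can be applied to \emph{each} point of a random line in turn: once the positions of the letter $m$ are known, the $m$-th point is uniform in a subspace, and membership of any other point in the set is an insensitive condition on it. This gives the proportion of full lines directly. One short induction, Lemma \ref{key}, thus replaces Lemmas 7, 8, 10 and Corollary 11 of \cite{DKT}, together with the Graham--Rothschild theorem. Sperner's theorem is not needed either, because we can start from a one-letter alphabet. Working with the extremal density also dispenses with the increment iteration and its constants, at the price of giving no explicit bound. The only outside fact we use is that a binomial random variable with fixed positive success probability tends to infinity in probability as the number of trials grows.

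Several ingredients are borrowed. Insensitivity goes back to Shelah \cite{shelah88}. The three lemmas of \S\ref{facts} are known in substance, and we give their sources along with full proofs. Lemma \ref{mixing} restates the last step of \cite{polymath,DKT} for the extremal density. Gaining one factor of the density for each term, by means of a mixing lemma, is the plan of Szemer\'edi's proof as presented in \cite{tao,jin}. Austin \cite{austin} also derives independence from a maximality property, in an infinitary setting. The closest precedent for Lemma \ref{key} is the theorem of Dodos and Tyros \cite{DT} that a stationary process on a cube either behaves independently along lines or correlates with insensitive sets; this too yields Theorem \ref{dhj}. Stationarity is obtained there from Ramsey theory, and we do not need it.

In \S\ref{setup} we fix notation and define the extremal density. In \S\ref{facts} we prove the three known facts, and in \S\ref{mix} we deduce the mixing lemma. The new argument and the proofs of both theorems are in \S\ref{main}. We end in \S\ref{q} with a question about bounds.

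\section{Cubes and the Extremal Density}\label{setup}

Write $[n]:=\{1,\ldots,n\}$. For a subset $X$ of a cube $[k]^n$, let $\mu(X):=|X|/k^n$. Cubes over other finite alphabets or index sets are identified with these by relabelling.

\bigskip
\noindent{\bf \S\ref{setup}.1 Lines and subspaces}\quad
Let $d\geq1$, and let $w\in([k]\cup\{*_1,\ldots,*_d\})^n$ be a word in which each wildcard $*_t$ occurs. For $z\in[k]^d$, let $w(z)\in[k]^n$ be the result of replacing every $*_t$ by $z_t$. The image $V$ of the injection $z\mapsto w(z)$ is a \emph{$d$-dimensional subspace}. When $d=1$ it is a \emph{(combinatorial) line}, and we write $*$ for the wildcard. A set is \emph{line-free} if it contains no line.

The \emph{restriction} of $X\subseteq[k]^n$ to $V$ is $X|_V:=\{z\in[k]^d\mid w(z)\in X\}$. Its density is $|X\cap V|/|V|$. Since $z\mapsto w(z)$ maps lines to lines, restrictions of line-free sets are line-free. For $X\subseteq[k]^M\times[k]^N$, the \emph{sections}
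\[X_u:=\{y\mid(u,y)\in X\}\quad\text{and}\quad X^y:=\{u\mid(u,y)\in X\}\]
are examples of restrictions.

\bigskip
\noindent{\bf \S\ref{setup}.2 Insensitive sets}\quad
Let $i,j\in[k]$ be distinct. A set $S\subseteq[k]^n$ is \emph{$ij$-insensitive} if changing one coordinate of a word from $i$ to $j$, or from $j$ to $i$, never affects membership in $S$. The same is then true of changing several coordinates. Hence complements, intersections, and restrictions of $ij$-insensitive sets are $ij$-insensitive. A set is \emph{insensitive} if it is $ij$-insensitive for some pair $i\neq j$.

Let $z^{j\to i}$ be the word $z$ with every $j$ replaced by $i$. For any $X\subseteq[k]^n$, the set $\{z\mid z^{j\to i}\in X\}$ is $ij$-insensitive.

\bigskip
\noindent{\bf \S\ref{setup}.3 The extremal density}\quad
Let $\rho_k(n)$ be the largest density of a line-free subset of $[k]^n$, with $\rho_k(0):=1$. The density of a set is the average density of its sections, so $\rho_k(n+1)\leq\rho_k(n)$. Put
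\[\alpha_k:=\lim_{n\to\infty}\rho_k(n)=\inf_n\rho_k(n).\]
Theorem \ref{dhj} asserts that $\alpha_k=0$. We have $\alpha_1=0$, because for $n\geq1$ the single point of $[1]^n$ forms a line.

\medskip
$\blacklozenge$: Until the end of the proof of Lemma \ref{key}, we fix $k\geq2$, {\bf assume that $\alpha_{k-1}=0$}, and write $\alpha:=\alpha_k$. The meaning of ``sufficiently large'' depends only on $k$ and the numerical parameters, never on the sets involved.

\section{Short Proofs of Some Known Facts}\label{facts}

The first fact says that all sections of an extremal set are nearly extremal. It comes from \cite[Proposition 2.1]{FK}; see also \cite[Lemma 4]{DKT}.

\begin{lemma}\label{sections}
For $n\geq1$ and $\eps>0$, there are $N\geq1$ and a line-free set $A\subseteq[k]^n\times[k]^N$ such that $\mu(A_u)\geq\alpha-\eps$ for every $u\in[k]^n$.
\end{lemma}

\begin{proof}
Choose $N$ with $\rho_k(N)\leq\alpha+\eps k^{-n}$, and let $A$ be line-free with $\mu(A)=\rho_k(n+N)\geq\alpha$. The $k^n$ numbers $\mu(A_u)$ have sum at least $k^n\alpha$, and none exceeds $\alpha+\eps k^{-n}$. So each is at least $\alpha-\eps$.
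\end{proof}

The second fact is the only place where the assumption $\alpha_{k-1}=0$ enters directly. The passage from lines to subspaces is the product argument of \cite{FK}; compare \cite[Proposition 3 and Corollary 5]{DKT}.

\begin{lemma}\label{subspace}
For $d\geq1$ and $\eps>0$, there is an $M\geq1$ such that every insensitive $S\subseteq[k]^M$ with $\mu(S)\geq\eps$ contains a $d$-dimensional subspace.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=1$, suppose that $S\subseteq[k]^M$ is $ij$-insensitive and line-free. Choose $z\in[k]^M$ uniformly and condition on $I:=\{t\mid z_t\neq j\}$. Then $z|_I$ is uniform in the $(k-1)$-letter cube $([k]\setminus\{j\})^I$. The values of $z|_I$ for which $z\in S$ form a line-free subset of this cube. Indeed, a line among them would give a one-wildcard word $w$ with $w(a)\in S$ for all $a\neq j$, and $w(i)\in S$ forces $w(j)\in S$. Therefore
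\[\mu(S)\leq\E\,\rho_{k-1}(|I|).\]
Here $|I|$ is binomial with parameters $M$ and $1-1/k$, and $\rho_{k-1}(n)\to0$. So the right side is less than $\eps$ for large $M$.

To pass from $d$ to $d+1$, let $M_1$ work for $(1,\eps/2)$, and let $M_2$ work for $(d,\eps')$, where $\eps':=\eps/(2(k+1)^{M_1})$. Let $S\subseteq[k]^{M_1}\times[k]^{M_2}$ be insensitive with $\mu(S)\geq\eps$. For at least an $\eps/2$ fraction of all $y$, the section $S^y$ has density at least $\eps/2$ and hence contains a line. There are at most $(k+1)^{M_1}$ lines in $[k]^{M_1}$, so for one line $L$ the set
\[\{y\mid L\subseteq S^y\}=\bigcap_{u\in L}S_u\]
has density at least $\eps'$. This set is insensitive, so it contains a $d$-dimensional subspace $W$. Then $L\times W$ is a $(d+1)$-dimensional subspace contained in $S$.
\end{proof}

The third fact is Polymath's greedy tiling \cite[Lemma 8.1]{polymath}, which was modelled on an argument of Ajtai and Szemer\'edi \cite{AS}; see also \cite[Lemma 12]{DKT}.

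\begin{lemma}\label{tiling}
Let $d\geq1$ and $\eps>0$, and let $n$ be sufficiently large. Then every insensitive $S\subseteq[k]^n$ is a disjoint union of $d$-dimensional subspaces and a remainder of density at most $2\eps$.
\end{lemma}

\begin{proof}
Take $M$ from Lemma \ref{subspace} and put $c:=k^{-M}$. For each insensitive $T\subseteq[k]^M$, fix a $d$-dimensional subspace $V(T)\subseteq T$ if $\mu(T)\geq\eps$, and put $V(T):=\emptyset$ otherwise. In both cases
\begin{equation}\label{gain}
\mu(V(T))\geq c\,(\mu(T)-\eps).
\end{equation}
We show by induction on $t\geq0$ that if $n>tM$, then the remainder can be made to have density at most
\[\eps+(1-c)^t(\mu(S)-\eps).\]
The lemma follows on choosing $t$ with $(1-c)^t\leq\eps$.

For $t=0$, use no subspaces. For $t\geq1$, let $S\subseteq[k]^M\times[k]^{n-M}$ be $ij$-insensitive. Remove from $S$ the pairwise disjoint sets $V(S^y)\times\{y\}$, each of which is empty or a $d$-dimensional subspace, and call what is left $R$. Averaging (\ref{gain}) over $y$ gives
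\[\mu(R)-\eps\leq(1-c)(\mu(S)-\eps).\]
Changing a coordinate of $y$ between $i$ and $j$ does not change $S^y$, and so does not change $V(S^y)$. Hence every section
\[R_u=\{y\mid u\in S^y\setminus V(S^y)\}\]
is $ij$-insensitive. Apply the induction hypothesis to each $R_u$, inside $\{u\}\times[k]^{n-M}$. Averaging over $u$, the total remainder has density at most $\eps+(1-c)^{t-1}(\mu(R)-\eps)$, which gives the required bound.
\end{proof}

\section{Mixing Lemma}\label{mix}

Say that $B\subseteq[k]^n$ has \emph{complexity at most $s$} if it is a Boolean combination of at most $s$ insensitive sets. These sets may be insensitive for different pairs of letters. For $s=0$, this means that $B$ is empty or the whole cube.

\begin{lemma}[Mixing Lemma]\label{mixing}
Let $s\geq0$ and $\eps>0$, and let $n$ be sufficiently large. If $A\subseteq[k]^n$ is line-free and $B\subseteq[k]^n$ has complexity at most $s$, then
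\[\mu(A\cap B)\leq\alpha\,\mu(B)+\eps.\]
\end{lemma}

\begin{proof}
We use induction on $s$. The case $s=0$ holds because $\rho_k(n)\to\alpha$.

For $s\geq1$, let $d\geq1$ be a dimension in which the statement holds for $s-1$ and $\eps/2$. Let $B$ be a Boolean combination of insensitive sets $S_1,\ldots,S_s$. Apply Lemma \ref{tiling}, with $\eps/8$, to $S_s$ and to its complement. For large $n$, this partitions $[k]^n$ into a remainder of density at most $\eps/2$ and $d$-dimensional subspaces $V$, each contained in $S_s$ or disjoint from it.

For each such $V$, the set $B|_V$ is a Boolean combination of $S_1|_V,\ldots,S_{s-1}|_V$, and $A|_V$ is line-free. By the choice of $d$,
\[|A\cap B\cap V|\leq\alpha\,|B\cap V|+\frac{\eps}{2}\,|V|.\]
Sum over $V$ and add the remainder.
\end{proof}

\section{Proof of Szemer\'edi's Theorem}\label{main}

Fix $\eps>0$, and make the following choices in order.
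\begin{enumerate}
\item Choose $n_0\geq1$ so that Lemma \ref{mixing} holds for $s=k-1$ and $\eps$ in every dimension at least $n_0$.
\item Choose $n$ so that a uniformly random word $x\in([k]\cup\{*\})^n$ contains at least $n_0$ wildcards with probability at least $1-\eps$.
\item Choose $N$ and a line-free $A\subseteq[k]^n\times[k]^N$ by Lemma \ref{sections}.
\end{enumerate}
Let $y\in[k]^N$ be uniform and independent of $x$. For $m\in[k]$, let $x(m)$ be the word $x$ with every $*$ replaced by $m$, and define the events
\[E_m:=\{(x(m),y)\in A\},\qquad F_m:=E_1\cap\cdots\cap E_m.\]
Let $F_0$ be the certain event.

\begin{lemma}\label{key}
For $0\leq m\leq k$ we have $\Prob(F_m)\geq\alpha^m-3m\eps$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Let $m\geq1$ and assume the bound for $m-1$. Every section $A_u$ has density at least $\alpha-\eps$, and $y$ is independent of $x$. Therefore
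\begin{equation}\label{one}
\Prob(E_m)\geq\alpha-\eps.
\end{equation}

Now condition on $y$ and on the set $I:=\{t\in[n]\mid x_t\neq m\}$. Since $I$ contains all wildcard positions, $|I|\geq n_0$ with probability at least $1-\eps$. Fix values of $y$ and $I$ with $|I|\geq n_0$.

Let $V$ be the subspace of all $(u,y)$ with $u_t=m$ for $t\in[n]\setminus I$, identified with $[k]^I$. Put
\[A':=A|_V\subseteq[k]^I\quad\text{and}\quad z:=x(m)|_I.\]
The set $A'$ is line-free, and all $k$ points $(x(l),y)$, $l\in[k]$, lie in $V$. Under our conditioning, the symbols $x_t$ with $t\in I$ are independent and uniform on $([k]\setminus\{m\})\cup\{*\}$. So $z$ is uniform on $[k]^I$, and $z_t=m$ exactly when $x_t=*$. It follows that $x(l)|_I=z^{m\to l}$ for $l\neq m$. Consequently
\[E_m\iff z\in A',\qquad\qquad E_l\iff z^{m\to l}\in A'\quad(l<m).\]
By \S\ref{setup}.2, each of the latter conditions defines an insensitive subset of $[k]^I$. Thus $F_{m-1}$ fails exactly when $z$ lies in a certain set $B$ of complexity at most $m-1$. Lemma \ref{mixing}, applied to $A'$ and $B$, gives
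\[\Prob(E_m\setminus F_{m-1}\mid y,I)\leq\alpha\bigl(1-\Prob(F_{m-1}\mid y,I)\bigr)+\eps.\]
Average over $y$ and $I$, adding $\eps$ for the event $|I|<n_0$. This yields
\begin{equation}\label{two}
\Prob(E_m\setminus F_{m-1})\leq\alpha\bigl(1-\Prob(F_{m-1})\bigr)+2\eps.
\end{equation}
Subtracting (\ref{two}) from (\ref{one}) and using $0\leq\alpha\leq1$, we obtain
\[\Prob(F_m)\geq\alpha\,\Prob(F_{m-1})-3\eps\geq\alpha^m-3m\eps.\qedhere\]
\end{proof}

\noindent{\bf The idea behind Lemma \ref{key}.}\quad
The $k$ points of the random line have $k$ different distributions, none of them close to uniform. Lemma \ref{sections} makes this harmless, since each point lies in $A$ with probability at least about $\alpha$, whatever its distribution. The mixing lemma says that the $m$-th point lies in $A$ with frequency at most about $\alpha$ on the event that an earlier point has missed $A$. To reach its overall average, it must then lie in $A$ with frequency at least about $\alpha$ on the event that all earlier points are in $A$. The line and the set $A$ stay the same throughout, and only the conditioning changes with $m$.

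\begin{theorem}[Theorem \ref{dhj} restated]\label{zero}
For every $k\in\N$ we have $\alpha_k=0$.
\end{theorem}

\begin{proof}
We know that $\alpha_1=0$. Let $k\geq2$ and assume $\alpha_{k-1}=0$, so that Lemma \ref{key} applies for any $\eps>0$. If $F_k$ occurs and $x$ contains a wildcard, then the points $(x(m),y)$, $m\in[k]$, form a line in $A$. This is impossible, so $\Prob(F_k)\leq\eps$ by the choice of $n$. Lemma \ref{key} now gives $\alpha_k^{\,k}\leq(3k+1)\eps$. As $\eps$ is arbitrary, $\alpha_k=0$.
\end{proof}

\begin{theorem}[Theorem \ref{sz} restated]
Let $k\geq2$. If $D\subseteq\N$ contains no $k$-term arithmetic progression with positive common difference, then $D$ has upper density zero.
\end{theorem}

\begin{proof}
For $b,n\in\N$, the map
\[z\longmapsto b+\sum_{t=1}^n(z_t-1)k^{t-1}\]
is a bijection from $[k]^n$ onto $\{b,\ldots,b+k^n-1\}$. It sends the line given by a word $w$ to a $k$-term progression with common difference $\sum_{t:\,w_t=*}k^{t-1}>0$. So the preimage of $D$ is line-free, and $D$ has at most $\rho_k(n)k^n$ elements in any interval of length $k^n$. Covering $[L]$ by such intervals gives
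\[|D\cap[L]|\leq\rho_k(n)\,(L+k^n)\quad\text{for all }L,n\in\N.\]
The upper density of $D$ is therefore at most $\rho_k(n)$ for every $n$, and $\rho_k(n)\to0$ by Theorem \ref{zero}.
\end{proof}

The last inequality holds uniformly in $D$ and for any interval of length $L$. So the finite form of Szemer\'edi's theorem and the form for upper Banach density follow as well.

\section{A Question}\label{q}

All probability spaces above are finite, and the axiom of choice is not used. The proof does, however, keep the nested tilings of \cite{polymath,DKT}, where the bounds are of Ackermann type in $k$. A recent preprint of Shelah \cite{shelah26} announces primitive recursive bounds for Theorem \ref{dhj} by a different route, based on Ramsey's theorem. We have not verified that argument and make no use of it.

\begin{question}
Can Lemma \ref{mixing} be proved without nested tilings, in such a way that the argument of \S\ref{main} gives primitive recursive bounds?
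\end{question}

\end{document}
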